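\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lg}{\operatorname{Lg}}
\begin{document}

\title{A Short Proof of Freeness for Vector Bundles over Multipullback Quantum Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheu proved that a finitely generated projective module over the multipullback
quantum sphere algebra $C(\mathbb{S}_{H}^{2n+1})$, or over the Toeplitz algebra
$\T^{\otimes n+1}$, is free when its rank is at least $\lfloor n/2\rfloor+3$. We
give a short proof based on one isometry and two straight-line homotopies, with
no use of groupoids or stable rank estimates. The proof works from rank
$\lfloor n/2\rfloor+1$ on, and we show that non-free modules exist in every
smaller positive rank. We also give brief derivations of Sheu's positive
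$K_{0}$-classes and line bundle formula for the quantum projective spaces
$\mathbb{P}^{n}(\T)$.

\begin{description}
\item[Keywords:] multipullback quantum sphere; Toeplitz algebra; stably free
module; unimodular column; quantum line bundle

\item[AMS 2020 Mathematics Subject Classification:] 46L80; 46L85
\end{description}
\end{abstract}

\section{Introduction}

In noncommutative geometry, Swan's theorem \cite{Swan} lets finitely generated
projective modules over a C*-algebra stand in for vector bundles. Among the
quantum spaces on which such bundles can be studied concretely are those glued
from copies of the Toeplitz algebra $\T$: the projective spaces
$\mathbb{P}^{n-1}(\T)$ of Hajac, Kaygun, and Zieli\'{n}ski \cite{HKZ}, and the
spheres $\mathbb{S}_{H}^{2n-1}$ of Hajac, Nest, Pask, Sims, and Zieli\'{n}ski
\cite{HNPSZ}. Their $K$-groups, computed in \cite{HNPSZ}, describe the bundles
only up to stable isomorphism.

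Sheu \cite{Sheu} took the step to actual isomorphism. His main result
\cite[Corollaries 3 and 4]{Sheu} says that finitely generated projective modules
of rank at least $\lfloor\frac{n-1}{2}\rfloor+3$ over $\T^{\otimes n}$ or
$C(\mathbb{S}_{H}^{2n-1})$ are free. He starts from a groupoid model, a
composition series, and the stable rank results of Rieffel \cite{Rieffel}, Nagy
\cite{Nagy}, and Nistor \cite{Nistor}, which show that $GL_{m}(\T^{\otimes n})$
is connected for large $m$. An induction on $n$ then trivializes a loop of
idempotents and removes the remaining defect by a series of conjugations. The
sphere is treated by a second, parallel argument.

A shorter route can be assembled from the literature, although we have not seen
it recorded for the spheres. The modules in question are stably free, and
Rieffel \cite[Section 10]{Rieffel} showed that the connected stable rank
controls when stably free modules are free. It is therefore enough to know that
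this stable rank is at most $\lceil n/2\rceil+1$. That estimate is part of
\cite[Proposition 2]{Sheu} and is due to Nistor for $\T^{\otimes n}$. Its
derivation in \cite{Sheu} needs the composition series, a theorem on stable
C*-algebras, and a theorem on extensions applied at each layer
\cite{Nagy,Nistor,Sheu87}.

In this paper we keep Rieffel's reduction and replace those three ingredients by
a direct argument. The product $s$ of the $n$ shifts is an isometry, and
$s^{\ast N}x\rightarrow0$ whenever $x$ has zero symbol. So the standard column
$e_{1}$ and any unimodular column with symbol $e_{1}$ are both almost orthogonal
to $e_{2}s^{N}$, and both can be joined to it by straight segments. Lifting a
homotopy from a quotient and moving into an unused orthogonal direction are
familiar ideas from the papers just cited. The simplification is that one
isometry supplies this direction for the whole kernel of the symbol map, for
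both algebras at once. We obtain freeness from rank
$\lceil n/2\rceil=\lfloor\frac{n-1}{2}\rfloor+1$ on. The entire proof consists of
Lemmas 1 and 2, Proposition 1, and Theorem 1, and it quotes only the textbook
facts listed in Section 2.

The remaining results are supplements. Theorem 2 shows that the bound is exact,
which answers for $n\geq3$ the question in \cite{Sheu} of whether non-standard
modules of low rank exist. Related computations were made by Nica \cite{Nica}
for tensor products of extensions of the compact operators by commutative
algebras, a class containing $\T^{\otimes n}$, and by Vaidyanathan \cite{Vaid}
for tori; we claim no priority for the case of $\T^{\otimes n}$. Theorems 3 and 4
recover \cite[Theorems 5 and 6]{Sheu} on $\mathbb{P}^{n-1}(\T)$. We do not
address the classification of modules below the bound, or cancellation over
$\mathbb{P}^{n-1}(\T)$.

\section{Notations}

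Let $\B$ be a unital C*-algebra. Modules are left modules and $\B^{k}$ consists
of rows, so each module map $\B^{k}\rightarrow\B$ has the form $y\mapsto yv$ for
a column $v$ of length $k$. The column is called \emph{unimodular} if this map
is onto, that is, if $yv=1$ for some row $y$. This happens exactly when
$v^{\ast}v$ is invertible: if $yv=1$ then
$1=v^{\ast}y^{\ast}yv\leq\Vert y\Vert^{2}v^{\ast}v$, and conversely one can take
$y=(v^{\ast}v)^{-1}v^{\ast}$.

We write $\Lg_{k}(\B)$ for the set of unimodular columns of length $k$, and
$e_{1},\dots,e_{k}$ for the standard columns. The group $GL_{k}(\B)$ and its
identity component $GL_{k}^{0}(\B)$ act on $\Lg_{k}(\B)$ by left multiplication.
Homomorphisms are applied to matrices entrywise.

The Toeplitz algebra $\T$ is generated by the unilateral shift $S$. It contains
the ideal $\K$ of compact operators, with quotient $C(\mathbb{T})$.

Besides the six-term exact sequence of $K$-theory, the proof of Theorem 1 uses
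the following standard facts.

\begin{enumerate}
\item[(a)] A surjection of unital C*-algebras induces a surjection of the groups
$GL_{k}^{0}$, since these are generated by exponentials \cite[Section 3.4]{Blac}.

\item[(b)] A continuous map $\mathbb{T}^{n}\rightarrow\mathbb{S}^{d}$ with $n<d$
is null-homotopic, by cellular approximation \cite[Theorem 4.8]{Hatcher}.

\item[(c)] $K_{0}(\T)=\mathbb{Z}[1]\cong\mathbb{Z}$ and $K_{1}(\T)=0$. Hence, by
the K\"{u}nneth formula \cite[Theorem 23.1.3]{Blac}, $b\mapsto b\otimes1$ induces
an isomorphism $K_{\ast}(\B)\cong K_{\ast}(\B\otimes\T)$ for separable $\B$.
\end{enumerate}

\section{Quantum spaces and the diagonal shift}

Fix $n\geq1$. As in \cite{Sheu}, we work with the description
$C(\mathbb{S}_{H}^{2n-1})=\T^{\otimes n}/\K^{\otimes n}$ from \cite{HNPSZ}.
Throughout,
\[
\A=\T^{\otimes n}\qquad\text{or}\qquad\A=C(\mathbb{S}_{H}^{2n-1}),
\]
and we denote a tensor and its image in $\A$ in the same way. The algebra $\A$
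is generated by the isometries $s_{1},\dots,s_{n}$, where $s_{i}$ is $S$ in the
$i$-th factor. The symbol map is the surjection
\[
\sigma:\A\rightarrow C(\mathbb{T}^{n}),\qquad\sigma(s_{i})=z_{i}.
\]
The \emph{rank} of the module given by an idempotent matrix $P$ over $\A$ is the
rank of $\sigma(P)(z)$ at any $z\in\mathbb{T}^{n}$. It defines a homomorphism
$K_{0}(\A)\rightarrow\mathbb{Z}$ sending $[1]$ to $1$.

Our main tool is the isometry
\[
s:=s_{1}s_{2}\cdots s_{n}=S\otimes\cdots\otimes S.
\]

\textbf{Lemma 1}. If $x\in\ker\sigma$, then $\Vert s^{\ast N}x\Vert\rightarrow0$
as $N\rightarrow\infty$.

Proof. Let $\mathcal{J}\subset\ker\sigma$ be the closed span of the tensors
$a_{1}\otimes\cdots\otimes a_{n}$ with at least one compact factor. It is an
ideal, and the $s_{i}$ are commuting unitaries modulo $\mathcal{J}$. So
$z_{i}\mapsto s_{i}+\mathcal{J}$ defines an inverse to the map
$\A/\mathcal{J}\rightarrow C(\mathbb{T}^{n})$ induced by $\sigma$, and
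$\mathcal{J}=\ker\sigma$. Since $\Vert S^{\ast N}a\Vert\rightarrow0$ for compact
$a$, the assertion holds for each of the spanning tensors. It passes to their
closed span because $\Vert s^{\ast N}\Vert\leq1$. $\square$

\section{Unimodular columns over quantum spaces}

We first recall an observation of Rieffel \cite[Section 8]{Rieffel}, with its
usual proof (see also \cite[Section 3]{Nica}).

\medskip
\textbf{Lemma 2}. For any unital C*-algebra $\B$, two columns joined by a path
in $\Lg_{k}(\B)$ lie in the same $GL_{k}^{0}(\B)$-orbit.

Proof. If $yv=1$ and $\Vert w-v\Vert<1/\Vert y\Vert$, then $g:=1+(w-v)y$
satisfies $\Vert g-1\Vert<1$ and $gv=w$. So all orbits are open, and a path
stays in one of them. $\square$

\medskip
\textbf{Proposition 1}. If $n\leq2k-2$, then every $v\in\Lg_{k}(\A)$ equals
$ge_{1}$ for some $g\in GL_{k}^{0}(\A)$.

Proof. The symbol $\sigma(v)$ is a map from $\mathbb{T}^{n}$ to
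$\mathbb{C}^{k}\setminus\{0\}\simeq\mathbb{S}^{2k-1}$, so by (b) it is homotopic
to the constant $e_{1}$. By Lemma 2, some element of
$GL_{k}^{0}(C(\mathbb{T}^{n}))$ carries $\sigma(v)$ to $e_{1}$. Lifting this
element by (a) and applying the lift to $v$, we may assume that
$\sigma(v)=e_{1}$. Note that $k\geq2$, and that the second entry $v_{2}$ of $v$
now lies in $\ker\sigma$.

Choose $0<c\leq1$ with $v^{\ast}v\geq c$. By Lemma 1, for large $N$ the column
$w:=e_{2}s^{N}$ satisfies
\[
w^{\ast}w=1,\qquad w^{\ast}e_{1}=0,\qquad
\varepsilon:=\Vert w^{\ast}v\Vert=\Vert s^{\ast N}v_{2}\Vert<c.
\]
For $x_{t}:=(1-t)v+tw$ with $0\leq t\leq1$, we get
\[
x_{t}^{\ast}x_{t}\geq c\left((1-t)^{2}+t^{2}\right)-2t(1-t)\varepsilon
\geq\frac{c-\varepsilon}{2}>0.
\]
Thus the segment from $v$ to $w$ lies in $\Lg_{k}(\A)$. So does the segment from
$e_{1}$ to $w$, by the same inequality with $c=1$ and $\varepsilon=0$. Lemma 2
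completes the proof. $\square$

\section{Projective modules over $\T^{\otimes n}$ and $C(\mathbb{S}_{H}^{2n-1})$}

We can now prove the main theorem. The passage from columns to modules is the
standard one \cite[Proposition 10.5]{Rieffel}, and we include it.

\medskip
\textbf{Theorem 1}. Let $n\geq1$, and let $\A$ be $\T^{\otimes n}$ or
$C(\mathbb{S}_{H}^{2n-1})$. Every finitely generated projective $\A$-module $E$
of rank $m\geq n/2$ is isomorphic to $\A^{m}$. In particular, this holds for all
$m\geq\lfloor\frac{n-1}{2}\rfloor+3$.

Proof. By (c), $[1]$ generates $K_{0}(\T^{\otimes n})$. This group maps onto
$K_{0}(C(\mathbb{S}_{H}^{2n-1}))$ because $K_{1}(\K^{\otimes n})=0$. So in both
cases $[E]$ is a multiple of $[1]$, and comparing ranks gives $[E]=m[1]$. Hence
\[
E\oplus\A^{r}\cong\A^{m+r}
\]
for some $r\geq0$. Take $r$ minimal, and suppose that $r\geq1$.

Put $k:=m+r$, so that $2k-2\geq2m\geq n$. The module $E\oplus\A^{r-1}$ is
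isomorphic to the kernel of a surjection $\A^{k}\rightarrow\A$, that is, to
$\{y\in\A^{k}:yv=0\}$ for some $v\in\Lg_{k}(\A)$. Write $v=ge_{1}$ by
Proposition 1. Then $y\mapsto yg$ maps this kernel isomorphically onto
$\{y:ye_{1}=0\}\cong\A^{m+r-1}$, contradicting the minimality of $r$. So $r=0$.
$\square$

\medskip
This completes the proof of Sheu's theorem. The same isometry $s$ also shows that
the bound cannot be lowered. For this we need one more classical fact:
restriction $H^{\ast}(GL_{l}(\mathbb{C}))\rightarrow H^{\ast}(GL_{k}(\mathbb{C}))$
in integral cohomology is onto for $l\geq k$. (See
\cite[Corollary 4D.3 and its proof]{Hatcher} for the homotopy equivalent unitary
groups.)

\medskip
\textbf{Theorem 2}. If $1\leq m<n/2$, there is a non-free $\A$-module $E$ of rank
$m$ with $E\oplus\A\cong\A^{m+1}$.

Proof. Put $k:=m+1$, so that $3\leq2k-1\leq n$. Let
$X:=\mathbb{C}^{k}\setminus\{0\}$, and let $\omega$ generate $H^{2k-1}(X)$.
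Composing a coordinate projection $\mathbb{T}^{n}\rightarrow\mathbb{T}^{2k-1}$
with a map of degree one onto the unit sphere gives
$f:\mathbb{T}^{n}\rightarrow\mathbb{S}^{2k-1}\subset X$ along which $\omega$ has
nonzero pullback. Choose a column $x$ over $\A$ with $\sigma(x)=f$. Since
$x^{\ast}x-1\in\ker\sigma$, Lemma 1 gives $s^{\ast N}x^{\ast}xs^{N}\rightarrow1$.
Hence $v:=xs^{N}$ is unimodular for large $N$.

The pullback of $\omega$ along $\sigma(v)=(z_{1}\cdots z_{n})^{N}f$ is the same as
along $f$, and so is nonzero. Indeed $H^{2k-2}(X)=0$, so scalar multiplication
$\mathbb{T}\times X\rightarrow X$ pulls $\omega$ back to $1\times\omega$.

Let $E:=\{y\in\A^{k}:yv=0\}$, and choose a row $y_{0}$ with $y_{0}v=1$. Then
$\A^{k}=\A y_{0}\oplus E\cong\A\oplus E$, so $E$ has rank $m$. Suppose that $E$ is
free. Then $y_{0}$ and a basis of $E$ form the rows of an invertible $k\times k$
matrix carrying $v$ to $e_{1}$. Thus $v=ge_{1}$ with $g\in GL_{k}(\A)$.

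For each $i$, the map $\sigma$ factors through
$\T^{\otimes i-1}\otimes C(\mathbb{T})\otimes\T^{\otimes n-i}$, whose
$K_{1}$-group is generated by $[z_{i}]$ according to (c). So in
$K_{1}(C(\mathbb{T}^{n}))$,
\[
[\sigma(g)]\in\mathbb{Z}[z_{1}]\cap\mathbb{Z}[z_{2}]=\{0\},
\]
where the equality is seen by restricting to a coordinate circle. This means that
$\sigma(g):\mathbb{T}^{n}\rightarrow GL_{k}(\mathbb{C})$ becomes null-homotopic in
some $GL_{l}(\mathbb{C})$. By the fact quoted above, $\sigma(g)$ induces zero on
$H^{2k-1}$. But $\sigma(v)$ is $\sigma(g)$ followed by the first-column map
$GL_{k}(\mathbb{C})\rightarrow X$, so it pulls $\omega$ back to zero, a
contradiction. $\square$

\medskip
For example, every bundle of positive rank over $\mathbb{S}_{H}^{3}$ is trivial,
while $\mathbb{S}_{H}^{5}$ carries a nontrivial bundle of rank one.

\section{Projective modules over $C(\mathbb{P}^{n-1}(\T))$}

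From now on $n\geq2$ and $\A=C(\mathbb{S}_{H}^{2n-1})$. The circle acts on $\A$
by $s_{i}\mapsto\zeta s_{i}$. For $k\in\mathbb{Z}$, let $L_{k}$ be the subspace on
which it acts by $\zeta^{k}$. Then $\B:=L_{0}$ is $C(\mathbb{P}^{n-1}(\T))$, and
the $\B$-modules $L_{k}$ are the quantum line bundles \cite{HNPSZ}.

Consider the projections
\[
q_{j}:=\prod_{i=j+1}^{n}(1-s_{i}s_{i}^{\ast})\in\B,\qquad0\leq j\leq n.
\]
Here $q_{n}=1$, and $q_{0}=0$ because it comes from $\K^{\otimes n}$. Since $s_{j}$
commutes with $q_{j}$, we have
\begin{equation}
q_{j}=q_{j-1}+s_{j}q_{j}s_{j}^{\ast},\qquad1\leq j\leq n. \label{rel}
\end{equation}
This relation is not new. It says that the $s_{j}q_{j}$ satisfy the
Cuntz--Krieger relations of the graph used by Hong and Szyma\'{n}ski \cite{HS}
for the Vaksman--Soibelman sphere, and an equivariant map between the two kinds
of quantum spheres is constructed in \cite{DHMZ}.

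For $1\leq j\leq n$ and $k\geq0$, put $q_{j,k}:=s_{j}^{k}q_{j}s_{j}^{\ast k}\in\B$.
These are among the elementary projections of \cite{Sheu}. Sheu also shows that
$[q_{1}],\dots,[q_{n}]$ is a basis of $K_{0}(\B)$, which we neither use nor
reprove.

\medskip
\textbf{Theorem 3}. Every class $\xi=\sum_{i=1}^{j}c_{i}[q_{i}]$ with
$c_{i}\in\mathbb{Z}$ and $c_{j}>0$ is a sum of classes $[q_{i,k}]$, and so lies in
the positive cone of $K_{0}(\B)$.

Proof. By (\ref{rel}), $q_{j,k}-q_{j,k+1}=s_{j}^{k}q_{j-1}s_{j}^{\ast k}$. This is
zero for $j=1$. For $j\geq2$ it is equivalent to $q_{j-1,k}$ through the partial
isometry $s_{j}^{k}q_{j-1}s_{j-1}^{\ast k}\in\B$, so
$[q_{j,k+1}]=[q_{j,k}]-[q_{j-1,k}]$. Induction gives $[q_{1,k}]=[q_{1}]$ and
\[
[q_{j,k}]\in[q_{j}]-k[q_{j-1}]+\sum_{i\leq j-2}\mathbb{Z}[q_{i}],\qquad j\geq2.
\]
The theorem is clear for $j=1$. For $j\geq2$, the class $\xi-c_{j}[q_{j,k}]$ is a
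combination of $[q_{1}],\dots,[q_{j-1}]$ with last coefficient $c_{j-1}+kc_{j}$.
This is positive for large $k$, and induction on $j$ applies. $\square$

\section{Quantum line bundles}

Relation (\ref{rel}) also gives the recursion which Sheu obtains by decomposing
groupoid modules.

\medskip
\textbf{Theorem 4}. As left $\B$-modules, $L_{k}\cong\B s_{n}^{k}s_{n}^{\ast k}$
for $k\geq0$, and
\[
L_{-r}\cong\bigoplus_{j=1}^{n}(\B q_{j})^{\oplus\binom{r-1+n-j}{r-1}}
\qquad\text{for }r\geq1.
\]

Proof. For $k\geq0$, right multiplication by $s_{n}^{\ast k}$ maps $L_{k}$ onto
$\B s_{n}^{k}s_{n}^{\ast k}$, and right multiplication by $s_{n}^{k}$ is its
inverse.

By (\ref{rel}), $q_{j}$ is the orthogonal sum of the projections
$s_{i}q_{i}s_{i}^{\ast}$ with $1\leq i\leq j$. For any $k\in\mathbb{Z}$, right
multiplications by $s_{i}$ and $s_{i}^{\ast}$ are mutually inverse maps between
$L_{k}s_{i}q_{i}s_{i}^{\ast}$ and $L_{k+1}q_{i}$. Therefore
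\[
L_{k}q_{j}\cong\bigoplus_{i=1}^{j}L_{k+1}q_{i}.
\]
Applying this $r$ times to $L_{-r}=L_{-r}q_{n}$, we get one copy of $\B q_{j}$ for
each chain $n\geq j_{1}\geq\cdots\geq j_{r}=j$. There are $\binom{r-1+n-j}{r-1}$
such chains. $\square$

\medskip
In \cite[Theorem 6]{Sheu}, stated for $n>2$, the multiplicity of $\B q_{1}$ appears
as $\sum_{m=0}^{r-1}(r-m)\binom{m+n-3}{m}$. This is the coefficient of $t^{r-1}$ in
$(1-t)^{-2}(1-t)^{-(n-2)}$, namely $\binom{r+n-2}{r-1}$, so the two formulas agree.

\end{document}
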